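# Thick or prescient? The value of foresight in dynamic markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents of $n$ types reach a market according to Poisson processes, and a social planner weighs the cost of their matches against the time they wait. We compare a planner who knows only the arrival rates with one who knows every future arrival. Any matching rates that the second attains with root-mean-square waiting time $w$, the first attains with root-mean-square waiting time $(4+\varepsilon)w+C_\varepsilon\tau$. Here $\tau$ depends only on the arrival rates and equals $n$ for equally frequent types. Nothing is lost in matching cost, and the factor does not depend on the number of types, the compatibility graph or the costs. The proof rests on a prophet inequality for stochastic control. In every dimension, with quadratic holding cost and arbitrary convex control costs, an online controller does at least as well as a clairvoyant one facing twice the Gaussian noise.

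## 1. Introduction

An employment bureau that postpones its decisions can form better matches, but its clients wait longer. Mertikopoulos, Nax and Pradelski (2020) call this the *quick or cheap* dilemma. For independent exponential match costs, they study schedules that clear the market whenever a count of waiting agents reaches a threshold. To treat other costs, they postulate the rate at which costs fall as the market thickens. Their analysis points to a general question:

*Given an arbitrary cost structure, what is the best trade-off between waiting time and matching cost over all clearing schedules?*

For a planner who knows the future, this is a static assignment problem in which arrival time is one more attribute of each agent. For a planner who does not, it is a stochastic control problem with one dimension per type, and solutions are known only in special cases. This paper shows that, when waiting is measured in root mean square, the two answers agree up to a factor of about four and an additive term.

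**Related work.** Baccara, Lee and Yariv (2020) and Loertscher, Muir and Taylor (2022) find optimal schedules with two types on each side. Akbarpour, Li and Oveis Gharan (2020) show that information about *departures* can be very valuable. Our subject is information about *arrivals*.

For general matching networks, Gurvich and Ward (2014) and Bušić and Meyn (2014) prove asymptotic optimality under structural conditions on the network. Kerimov, Ashlagi and Gurvich (2024) obtain bounded regret when the fluid problem is nondegenerate, with a bound that deteriorates near degeneracy. Nazari and Stolyar (2019) approach the fluid optimum with stable queues. We borrow their device of booking matches before the agents concerned have arrived.

Comparison with a clairvoyant planner is standard in matching with delays (Emek, Kutten and Wattenhofer, 2016), including convex delay costs (Liu et al., 2018). With adversarial arrivals no constant ratio is possible (Ashlagi et al., 2017). For stochastic arrivals, the closest results are the following.

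- Mari et al. (2023) obtain a constant ratio for the sum of distance and delay costs when costs form a metric and any two agents may be matched. Their model therefore excludes two-sided markets.
- Kanoria (2026) obtains a constant ratio, with an efficient policy, for the two-sided market with uniform locations on a line.

In control theory, comparisons of causal and clairvoyant controllers have centered on the case where all costs are quadratic (Goel and Hassibi, 2023). In the scalar Brownian case the ratio is two (Kabluchko and Lifshits, 2015). The control costs of a matching market are instead polyhedral and include hard constraints. Perfect information is also a common source of bounds in dynamic programming (Brown, Smith and Sun, 2010), though in general those bounds can be loose.

**Contributions of the paper.** Theorem 1 bounds the value of foresight in every market, with no metric, nondegeneracy or pooling assumption. The online planner reproduces the entire vector of matching rates, so the result holds for all cost functions at once. Its engine is Theorem 2, a dimension-free prophet inequality for convex control problems.

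The proof of Theorem 2 uses Gaussian interpolation in the manner of Slepian, here between two information structures. The new step is a trace inequality: at every point of the interpolation, unforeseen variance is at most four times as costly as foreseen variance.

**Paper outline.** Section 2 gives the model and Section 3 the main result. Section 4 proves the prophet inequality, and Section 5 carries it over to the market. Section 6 treats larger groups and continua of types, and Section 7 discusses limitations. Three auxiliary lemmas are proved in the appendix.

## 2. The model

**The market.** Agents of types $x=1,\dots,n$ arrive according to independent Poisson processes $N_x$ with known rates $\lambda_x>0$. The unit of time is chosen so that $\sum_x\lambda_x=1$.

A set $\mathcal M$ lists the admissible kinds of match. Each is a pair of types or a single type, and $A_{xm}$ is the number of agents of type $x$ in a match of kind $m$. Any set of pairs is allowed. In a two-sided market, each pair consists of a client type and a provider type.

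All singletons are admissible. They represent an outside option, whose cost may be arbitrarily high. Without it, the imbalance between two sides would make waiting times diverge.

**The social planner.** A *clearing schedule* with horizon $T$ partitions the agents arriving in $[0,T]$ into admissible matches. It executes each match no earlier than the arrival of its last member and no later than $T$. Schedules may randomize.

A schedule is *online* if its actions up to time $t$ depend only on the arrivals up to $t$ and on independent randomness. An *offline* schedule may use all arrivals.

The *matching rates* $z\in\mathbb R^{\mathcal M}$ and the *waiting time* $w$ of a schedule are given by
$$z_m=\frac1T\,\mathbb E[\text{number of matches of kind }m],\qquad w^2=\frac1T\,\mathbb E\sum_{\text{agents }i}\mathrm{wait}_i^2 .$$
Since $T$ agents arrive on average, $w$ is the root-mean-square wait. For a cost vector $c$, the matching cost per agent is $c\cdot z$.

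Let $\mathcal A_{\rm on}$ be the closure of the set of pairs $(z,v)$ such that some online schedule, with some horizon, has rates $z$ and $w^2\le v$. Define $\mathcal A_{\rm off}$ likewise. We call $(z,w)$ *attainable* online, or offline, if $(z,w^2)$ lies in the corresponding set. Schedules can be run one after another, so both sets are convex and describe long-run averages.

Finally, put
$$\tau=\Big(\sum_x 1/\lambda_x\Big)^{1/2}.$$
Up to a constant, this is the root-mean-square time from an agent's arrival to the next arrival of the same type. For equally frequent types, $\tau=n$.

## 3. The trade-off with and without foresight

**Theorem 1.** *For every $\varepsilon>0$ there is a constant $C_\varepsilon$, depending on $\varepsilon$ alone, such that in every market*
$$(z,w)\text{ is attainable offline}\quad\Longrightarrow\quad\big(z,\ (4+\varepsilon)w+C_\varepsilon\tau\big)\text{ is attainable online.}$$

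**The dynamic frontier is a static one.** Fix a cost vector $c$. Let $W_{\rm on}(\gamma)$ and $W_{\rm off}(\gamma)$ be the least waiting times attainable with $c\cdot z\le\gamma$. Then, for every $\gamma$,
$$W_{\rm off}(\gamma)\le W_{\rm on}(\gamma)\le(4+\varepsilon)W_{\rm off}(\gamma)+C_\varepsilon\tau .$$
The function $W_{\rm off}$ is traced out, as $h>0$ varies, by ordinary minimum-weight matching. Agents of types $x,x'$ arriving at times $a,a'$ are joined at weight $c_{xx'}+h(a-a')^2$. Thus, for waits above the scale $\tau$, any breaking point in the trade-off is already a feature of this static problem, up to a constant rescaling of waiting time.

**Thickness substitutes for foresight.** Multiplying all arrival rates by five divides all waits by five. Suppose a clairvoyant schedule has $w\ge 2C_{1/2}\tau$. Then an online planner in a market five times as thick attains the same shares of each kind of match with no more waiting. This parallels the comparison between market size and mechanism design in Bulow and Klemperer (1996).

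## 4. Interpolating between the two planners

Let $\xi_1,\dots,\xi_J$ be independent standard Gaussian vectors in $\mathbb R^n$. Fix $y_1,\dots,y_J\in\mathbb R^n$ and lower semicontinuous convex functions $g_j:\mathbb R^n\to[0,\infty]$. At noise level $\sigma$, controls $u_1,\dots,u_J$ produce the states and cost
$$Q_j=\sum_{i\le j}(y_i+\sigma\xi_i-u_i),\qquad \mathbb E\sum_{j=1}^J\Big(g_j(u_j)+\tfrac12|Q_j|^2\Big).$$
Let $\mathrm{On}(\sigma)$ be the infimum of the cost when $u_j$ is a function of $\xi_1,\dots,\xi_j$. Let $\mathrm{Off}(\sigma)$ be the infimum when $u_j$ may depend on all of $\xi_1,\dots,\xi_J$.

**Theorem 2.** $\mathrm{On}(\sigma)\le\mathrm{Off}(2\sigma)$, *and some online control has cost at most* $\mathrm{Off}(2\sigma)$.

*Remark.* The factor $2$ cannot be replaced by anything below $\sqrt3$. Take $n=1$, $y=0$ and $g_1=0$, and force $u_j=0$ for $j\ge2$. Then $\mathrm{On}(\sigma)=\sigma^2J(J-1)/4$, whereas $\mathrm{Off}(\sigma)=\sigma^2(J^2-1)/12$.

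Write $\Phi(\sigma,y)$ for the online value as a function of $\sigma$ and $y=(y_1,\dots,y_J)$. The planner knows $y$, so perturbing $y$ amounts to adding noise that is foreseen. Call the costs *regular* if each $g_j$ is $C^2$, with Hessian bounded above and below by positive multiples of the identity.

**Proposition 3.** *For regular costs and $\sigma\ge0$,*
$$\partial_\sigma\Phi\le4\sigma\,\Delta_y\Phi .$$

*Proof.*

*Part 1: The cost of unforeseen noise.* Dynamic programming gives $\Phi=\mathbb EV_1(y_1+\sigma\xi_1)$, where
$$V_j(q)=\min_p\{g_j(q-p)+U_j(p)\},\qquad U_j(p)=\tfrac12|p|^2+\mathbb EV_{j+1}(p+y_{j+1}+\sigma\xi_{j+1}),$$
and $U_J(p)=\frac12|p|^2$. Both $V_j$ and $U_j$ also depend on $\sigma$ and on $y_s$ for $s>j$.

By backward induction, they are convex and $C^2$ in all their arguments, with bounded second derivatives. Indeed, the expectation preserves these properties by dominated convergence. The minimization preserves them because the minimizer is $C^1$ by the implicit function theorem and the new Hessian is a Schur complement.

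From now on, evaluate all derivatives along the optimal trajectory. Write $\mathbb E_j$ for expectation given $\xi_1,\dots,\xi_j$, and set
$$H_j=\nabla_q^2V_j,\qquad \bar H_j=\mathbb E_jH_{j+1},\qquad S_j=\nabla_p^2U_j=I+\bar H_j,\qquad R_j=\nabla^2g_j,$$
with $H_{J+1}=0$. Let $F_j$ be the derivative of the minimizer $p$ with respect to $q$. Differentiating the first-order condition gives
$$H_j=(R_j^{-1}+S_j^{-1})^{-1},\qquad F_j=S_j^{-1}H_j,\qquad (R_j+S_j)^{-1}=S_j^{-1}-S_j^{-1}H_jS_j^{-1}.\tag{1}$$
In particular, $0\prec H_j\preceq S_j$ for $1\le j\le J$. The envelope theorem and Gaussian integration by parts give
$$\partial_\sigma\Phi=\sum_{j=1}^J\mathbb E[\xi_j\cdot\nabla V_j]=\sigma\sum_{j=0}^{J-1}\mathbb E\operatorname{tr}\bar H_j.\tag{2}$$

*Part 2: The cost of foreseen noise.* Fix $s$. For $1\le j<s$, define the $n\times n$ matrices
$$K_{j,s}=\partial_q\nabla_{y_s}V_j,\qquad G_{j,s}=\nabla^2_{y_s}V_j.$$
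Put $K_{s,s}=G_{s,s}=H_s$, and $k_{j,s}=\mathbb E_jK_{j+1,s}$ for $0\le j<s$. Then $\nabla^2_{y_s}\Phi=\mathbb EG_{1,s}$. Differentiating the recursion yields, for $1\le j<s$,
$$K_{j,s}=k_{j,s}F_j,\qquad G_{j,s}=\mathbb E_jG_{j+1,s}-k_{j,s}(R_j+S_j)^{-1}k_{j,s}^\top.\tag{3}$$

Let $\Gamma_{j,s}=G_{j,s}-K_{j,s}H_j^{-1}K_{j,s}^\top$, so that $\Gamma_{s,s}=0$. By (1) and (3),
$$\Gamma_{j,s}=\mathbb E_jG_{j+1,s}-k_{j,s}S_j^{-1}k_{j,s}^\top\qquad(1\le j<s).$$
Use this formula, with $S_0=I+\bar H_0$, to define $\Gamma_{0,s}$ as well. Then $\Gamma_{0,s}\preceq\nabla^2_{y_s}\Phi$.

Random matrices $K$ and $H\succ0$ satisfy
$$\mathbb E[KH^{-1}K^\top]\succeq(\mathbb EK)(\mathbb EH)^{-1}(\mathbb EK)^\top,$$
as one sees by expanding $\mathbb E[(K-LH)H^{-1}(K-LH)^\top]\succeq0$ with $L=(\mathbb EK)(\mathbb EH)^{-1}$. Hence
$$\Gamma_{j,s}\succeq\mathbb E_j\Gamma_{j+1,s}+k_{j,s}\big(\bar H_j^{-1}-S_j^{-1}\big)k_{j,s}^\top .$$
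The matrix in parentheses equals $(\bar H_j+\bar H_j^2)^{-1}$. Iterating in $j$, taking traces and summing over $s$ gives
$$\Delta_y\Phi\ge\sum_{j=0}^{J-1}\mathbb E\sum_{s=j+1}^J\operatorname{tr}\big[k_{j,s}(\bar H_j+\bar H_j^2)^{-1}k_{j,s}^\top\big].\tag{4}$$

*Part 3: Comparison.* We show that a disturbance which is costly when unforeseen must affect expected marginal costs for a long time.

Fix $j$ and a unit eigenvector $e$ of $\bar H_j$ with eigenvalue $a>0$. Define
$$x_j=e,\qquad x_s=F_sx_{s-1},\qquad m_s=k_{j,s}e\qquad(j<s\le J),$$
and $m_{J+1}=0$. By (3), $m_s=\mathbb E_j[H_sx_{s-1}]$, and in particular $m_{j+1}=ae$. By (1), $H_sx_{s-1}=x_s+\bar H_sx_s$, so
$$m_s-m_{s+1}=\mathbb E_jx_s .$$

Next, $F_s^\top S_sF_s=H_sS_s^{-1}H_s\preceq H_s$, which gives
$$x_{s-1}^\top H_sx_{s-1}\ge|x_s|^2+\mathbb E_s[x_s^\top H_{s+1}x_s].$$
Telescoping and Jensen's inequality yield
$$\sum_{s=j+1}^J|m_s-m_{s+1}|^2\le\sum_{s=j+1}^J\mathbb E_j|x_s|^2\le a .$$

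Put $M=\sum_{s=j+1}^J|m_s|^2$. By Cauchy–Schwarz, as in the usual proof of Agmon's inequality,
$$a^4=\Big(\sum_{s=j+1}^J(m_s-m_{s+1})\cdot(m_s+m_{s+1})\Big)^2\le a\,(4M-2a^2).$$
Thus $M\ge(a^3+2a^2)/4$, and so $M/(a+a^2)\ge a/4$.

Summing over an orthonormal eigenbasis of $\bar H_j$ shows that the $j$-th term of (4) is at least $\frac14\mathbb E\operatorname{tr}\bar H_j$. Comparing with (2) completes the proof. ∎

*Proof of Theorem 2.* Suppose first that the costs are regular. Let $\zeta$ be standard Gaussian in $\mathbb R^{nJ}$, and for $0\le\theta\le\pi/2$ put
$$\psi(\theta)=\mathbb E\,\Phi(\sigma\sin\theta,\ y+2\sigma\cos\theta\,\zeta).$$
Then $\psi(0)=\mathrm{Off}(2\sigma)$ and $\psi(\pi/2)=\mathrm{On}(\sigma)$. Integration by parts in $\zeta$ and Proposition 3 give
$$\psi'(\theta)=\sigma\cos\theta\ \mathbb E\big[\partial_\sigma\Phi-4\sigma\sin\theta\,\Delta_y\Phi\big]\le0,$$
where $\partial_\sigma$ denotes the derivative in the first argument.

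For general costs, assume $\mathrm{Off}(2\sigma)<\infty$. The Moreau envelopes
$$g_{j,\ell}(u)=\inf_v\Big\{g_j(v)+\tfrac\ell2|u-v|^2\Big\}$$
are convex, have Lipschitz gradients, and increase to $g_j$ as $\ell\to\infty$. Mollifying $g_{j,\ell}$ at a small enough scale and adding $|u|^2/\ell$ gives regular costs $\tilde g_{j,\ell}$ with
$$g_{j,\ell}\le\tilde g_{j,\ell}\le g_j+(1+|u|^2)/\ell .$$

Controls of finite cost are square integrable. The offline values for $\tilde g_{j,\ell}$ at noise level $2\sigma$ therefore have upper limit at most $\mathrm{Off}(2\sigma)$. By the regular case, so do the online values at noise level $\sigma$.

The corresponding optimal online controls are bounded in $L^2$, so a subsequence converges weakly to an online control $u$. By weak lower semicontinuity, the cost of $u$ under $g_{j,\ell}$ is at most $\mathrm{Off}(2\sigma)$ for each fixed $\ell$. Monotone convergence finishes the proof. ∎

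## 5. An online social planner

A market differs from the problem of Section 4 in three ways. Waiting is counted agent by agent, arrivals are Poisson, and matches are indivisible. The following lemmas, proved in the appendix, handle these in turn. Throughout, $0<\delta\le\frac12$, and $C_\delta$ denotes constants depending only on $\delta$.

**Lemma 4 (Waits and queues).** *Let $a_1<a_2<\cdots$ be the points of a Poisson process of rate $\lambda$. Let $0\le s_1\le s_2\le\cdots\le\infty$ be arbitrary random times, only finitely many of them finite. Put*
$$Y(t)=\#\{i:a_i\le t\}-\#\{i:s_i\le t\},$$
$$D=\sum_i(s_i\wedge T-a_i\wedge T)^2,\qquad I=\frac1\lambda\int_0^TY(t)^2dt.$$
*Then $\mathbb ED\le(1+\delta)\mathbb EI+C_\delta T/\lambda$. If $Y(T)=0$ almost surely, then also $\mathbb EI\le(1+\delta)\mathbb ED+C_\delta T/\lambda$.*

**Lemma 5 (Poisson and Brownian noise).** *For either choice of sign, a unit-rate Poisson process $N$ can be coupled with a standard Brownian motion $B^\pm$ so that, for all $t\ge0$:*

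*(a)* $\ \mathbb E\big(\mathbb E[N(t)-t\mid B^-]-B^-((1-\delta)t)\big)^2\le C_\delta$.

*(b)* $\ \mathbb E\big(\mathbb E[B^+((1+\delta)t)\mid N]-(N(t)-t)\big)^2\le C_\delta$. *Moreover, $B^+$ on $[0,(1+\delta)t]$ is a function of $N$ on $[0,t]$ and of randomness independent of $N$.*

**Lemma 6 (Online rounding).** *Let $c\in\mathbb R^{\mathcal M}$, and let $0=Z_0\le Z_1\le\dots\le Z_J$ be a fixed sequence in $\mathbb R^{\mathcal M}$, revealed one term at a time. A randomized online rule produces integer vectors $0=\hat Z_0\le\dots\le\hat Z_J$ such that, for all $j$ and $x$,*
$$\mathbb E\big(A(\hat Z_j-Z_j)\big)_x^2\le33^2,\qquad \mathbb E|c\cdot(\hat Z_j-Z_j)|\le33\max_m|c_m|.$$

Write $\Lambda=\operatorname{diag}(\lambda_x)$ and $\|v\|^2=\sum_xv_x^2/\lambda_x$. Call a random vector $e$ a *bounded error* if each of its coordinates has second moment at most $C_\delta$. For such an $e$ and any random vector $v$,
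$$\mathbb E\|v+e\|^2\le(1+\delta)\mathbb E\|v\|^2+C_\delta\tau^2.\tag{5}$$

*Proof of Theorem 1.* Since $\mathcal A_{\rm on}$ is closed, we may assume that $(z,w)$ comes from an actual offline schedule. By repeating that schedule, we may take its horizon $T$ arbitrarily large. Put
$$J=\lfloor T\rfloor,\qquad\sigma=\sqrt{1-\delta},\qquad\kappa=\frac{4(1+\delta)}{1-\delta}.$$
We shall prove that, for every $c\ge0$ and $h>0$,
$$\inf_{(z',v')\in\mathcal A_{\rm on}}(c\cdot z'+hv')\le c\cdot z+hb,\qquad\text{where } b=(1+\delta)^4\kappa^2w^2+C_\delta\tau^2.\tag{6}$$

This implies $(z,b)\in\mathcal A_{\rm on}$. Otherwise some $(c,h)$ would separate the point strictly from this closed convex set, violating the inequality in (6). Necessarily $h\ge0$, and increasing $h$ slightly preserves the violation. All attainable rates satisfy $Az=\lambda$, so adding a constant cost per agent also preserves it and makes $c\ge0$. This contradicts (6). The theorem then follows by taking $\delta$ small.

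For a nondecreasing sequence $0=Z_0\le\dots\le Z_J$ of cumulative fractional matches, define the *Gaussian backlog* at noise level $\rho$ by
$$X_j(\rho,Z)=j\lambda+\rho\Lambda^{1/2}(\xi_1+\dots+\xi_j)-AZ_j .$$

*Part 1: From the offline schedule to an offline control.* Book each offline match at the average arrival time of its members. Let $Z(t)$ count the matches booked by time $t$, and put $Y(t)=N(t)-AZ(t)$. Then $Y(T)=0$.

A pair arriving at times $a$ and $a'$ has total squared wait at least $(a-a')^2$. The squared distances from its two arrival times to its booking time sum to half of that. For a singleton the distance is zero.

Within each type, pairing the arrival times with the booking times in increasing order can only decrease the sum of squared distances. Lemma 4 therefore gives
$$\mathbb E\int_0^T\|Y(t)\|^2dt\le(1+\delta)\frac{Tw^2}2+C_\delta\tau^2T .$$

Apply Lemma 5(a) independently to each type, with time scaled by $\lambda_x$. Define independent standard Gaussian vectors $\xi_j$ by
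$$\sigma\sqrt{\lambda_x}\,(\xi_1+\dots+\xi_j)_x=B_x^-(\sigma^2\lambda_xj).$$
With $\xi=(\xi_1,\dots,\xi_J)$, set
$$Z_j^{\rm off}=\mathbb E\Big[\int_{j-1}^jZ(t)\,dt\ \Big|\ \xi\Big].$$
This sequence is nondecreasing. By Lemma 5(a) and the tower property, $X_j(\sigma,Z^{\rm off})$ differs from $\mathbb E[\int_{j-1}^jY(t)\,dt\mid\xi]$ by a bounded error. Jensen's inequality and (5) give
$$\mathbb E\,c\cdot Z_J^{\rm off}\le T\,c\cdot z,\qquad\sum_{j=1}^J\mathbb E\|X_j(\sigma,Z^{\rm off})\|^2\le(1+\delta)^2\frac{Tw^2}2+C_\delta\tau^2T.\tag{7}$$

*Part 2: Removing foresight.* Put $\eta=2h(1+\delta)^2\kappa^2$. Apply Theorem 2 with $y_j=\Lambda^{-1/2}\lambda$ and
$$g_j(u)=\frac1{2\eta}\min\{c\cdot d:\ d\ge0,\ Ad=\Lambda^{1/2}u\},$$
where the minimum of the empty set is $\infty$. This function is nonnegative, convex and polyhedral.

A sequence $Z$ defines the control $u_j=\Lambda^{-1/2}A(Z_j-Z_{j-1})$. Conversely, a control of finite cost defines a sequence whose increments are the lexicographically smallest minimizers $d$. In both directions $Q_j=\Lambda^{-1/2}X_j$.

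By (7), there is thus a nondecreasing sequence $Z^{\rm on}$, with $Z_j^{\rm on}$ a function of $\xi_1,\dots,\xi_j$, whose backlog $X_j=X_j(\sigma/2,Z^{\rm on})$ satisfies
$$\mathbb E\Big[c\cdot Z_J^{\rm on}+\eta\sum_{j=1}^J\|X_j\|^2\Big]\le T\big(c\cdot z+h(1+\delta)^4\kappa^2w^2+C_\delta h\tau^2\big).\tag{8}$$

*Part 3: From the online control to online bookings.* Consider a fresh market with horizon $T'=\kappa J$, in which each control period lasts $\kappa$ units of time. Apply Lemma 5(b) independently to each type, and now define the $\xi_j$ by
$$\sqrt{(1+\delta)\kappa\lambda_x}\,(\xi_1+\dots+\xi_j)_x=B^+_x\big((1+\delta)\lambda_x\kappa j\big).$$
Feed these vectors to $Z^{\rm on}$, and set
$$Z'_j=\kappa\,\mathbb E[Z_j^{\rm on}\mid N].$$
This sequence is nondecreasing, and $Z'_j$ depends only on the arrivals up to time $\kappa j$.

The choice of $\kappa$ gives $\kappa\sigma/2=\sqrt{(1+\delta)\kappa}$, and hence
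$$\kappa X_{j,x}=\lambda_x\kappa j+B_x^+\big((1+\delta)\lambda_x\kappa j\big)-\kappa(AZ^{\rm on}_j)_x .$$
By Lemma 5(b), $N(\kappa j)-AZ'_j$ differs from $\kappa\,\mathbb E[X_j\mid N]$ by a bounded error.

Round $Z'$ to $\hat Z$ by Lemma 6, using fresh randomness, and book the matches $\hat Z_j-\hat Z_{j-1}$ at time $\kappa j$. Put $Y'(t)=N(t)-A\hat Z_{\lfloor t/\kappa\rfloor}$. The rounding error and the arrivals within one period are bounded errors. Therefore, with $X_0=0$,
$$\mathbb E\|Y'(t)\|^2\le(1+\delta)\kappa^2\,\mathbb E\|X_{\lfloor t/\kappa\rfloor}\|^2+C_\delta\tau^2\qquad(0\le t\le T').\tag{9}$$

*Part 4: The schedule.* Give the $i$-th booked place of type $x$ to the $i$-th agent of type $x$, even if that agent has yet to arrive. Execute each booked match as soon as all its members are present. At time $T'$, everyone still waiting takes the outside option. This is an online schedule.

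To bound the waits, truncate all times at $T'$. For each agent, let $d$ be the booking time minus the arrival time, counting unbooked agents as booked at $T'$. A singleton or an unbooked agent waits at most $|d|$.

For a booked pair with $d\ge d'$, there are two cases. If $d'\ge0$, the waits are $d$ and $d'$. Otherwise they are $d-d'$ and $0$. In both cases the squared waits sum to at most $2(d^2+d'^2)$. Lemma 4 and (9) now give
$$h\,\mathbb E\sum_i\mathrm{wait}_i^2\le\kappa\eta\sum_{j=1}^J\mathbb E\|X_j\|^2+C_\delta h\tau^2T'.$$

The executed bookings have expected cost at most $\kappa\,\mathbb E\,c\cdot Z_J^{\rm on}+O(1)$ as $T\to\infty$. The number of agents left over at time $T'$ is at most $\sum_x|Y'_x(T')|\le\|Y'(T')\|$. By (8) and (9), its expectation is $O(\sqrt T)$.

Add the waiting and matching costs, apply (8), divide by $T'=\kappa J$, and let $T\to\infty$. This proves (6). ∎

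## 6. Generalization

**Larger groups.** Suppose a match may contain up to $r\ge2$ agents, as in ride pooling or exchange cycles.

**Theorem 7.** *For matches of at most $r$ agents, Theorem 1 holds with waiting time $(4\sqrt{r-1}+\varepsilon)w+C_{\varepsilon,r}\tau$.*

*Proof.* In Part 1, consider a group of $k\le r$ agents with waits $\omega_i\ge0$. The squared distances from their arrival times to the average sum to
$$\sum_i\omega_i^2-\frac1k\Big(\sum_i\omega_i\Big)^2\le\Big(1-\frac1r\Big)\sum_i\omega_i^2.$$
So $1-1/r$ replaces the factor $1/2$.

In Part 4, let $d_1$ be the smallest $d_i$ in a group of size $k\ge2$. If $d_1\ge0$, the waits are the $d_i$. Otherwise the squared waits sum to
$$\sum_{i>1}(d_i-d_1)^2\le\sum_{i>1}\Big(kd_i^2+\frac k{k-1}d_1^2\Big)\le r\sum_id_i^2 .$$
So $r$ replaces the factor $2$, both there and in the definition of $\eta$. The product of the two new factors is $r-1$.

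Finally, $11(r+1)$ replaces $33$ in Lemma 6, and the bound on leftover agents is multiplied by at most $r$. ∎

**A continuum of types.** Let types be drawn from any probability space, partitioned into $n$ cells of equal mass. Suppose that admissibility depends only on cells. Suppose also that replacing the members of a match by others from the same cells changes its cost by at most $\omega$.

**Corollary 8.** *If cost $\gamma$ per agent is attainable offline with waiting time $w$, then cost at most $\gamma+\omega$ is attainable online with waiting time $(4+\varepsilon)w+C_\varepsilon n$.*

*Proof.* Treat the cells as types, and price each kind of match at the supremum of its costs. The offline schedule is a randomized schedule of this finite market, with cost at most $\gamma+\omega$. Apply Theorem 1. ∎

This turns results on static random matching into online ones. For example, let clients and providers arrive at equal rates at uniform locations in $[0,1]$. A pair costs its distance, and the outside option costs one.

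Two independent uniform samples of size $k\ge2$ in the unit square can be matched with expected total squared distance $O(\log k)$ (Ajtai, Komlós and Tusnády, 1984; Ambrosio, Stra and Trevisan, 2019). Apply this to location and rescaled arrival time over the horizon $T=w^2/\log w$, sending a randomly chosen surplus on the longer side to the outside option. For large $w$, the resulting offline schedule has waiting time $O(w)$ and cost $O(\log w/w)$.

Corollary 8 with $n=2\lceil w\rceil$ gives the same bounds online. This is the order that Kanoria (2026) reaches by a construction specific to the line, in a model with a fixed stock of providers.

## 7. Discussion

For waits above the scale $\tau$, ignorance of future arrivals costs a planner at most a constant factor in waiting time and nothing in match quality. The shape of the quick or cheap trade-off is therefore set by the static geometry of types and costs.

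The result has four limitations.

1. The offline benchmark is measured in root mean square. The theorem also bounds the online planner's mean wait, but not in terms of the offline planner's mean wait. Squared waits matter because they produce the weights $1/\lambda_x$, under which both the noise and the holding cost are isotropic.
2. The term $\tau$ grows with the number of types. The theorem does not cover costs drawn independently for each pair of agents, the leading example of Mertikopoulos, Nax and Pradelski.
3. The offline benchmark can be estimated by minimum-weight matching on samples, but the online schedule comes from a dynamic program. No efficient implementation is claimed.
4. The best factor in Theorem 2 lies between $\sqrt3$ and $2$. We do not know whether the factor $4$ in Theorem 1 is sharp.

## Appendix

### A. Proof of Lemma 4

Let $\mathcal I(t)$ be the set of indices $i$ for which exactly one of $a_i$ and $s_i$ is at most $t$. Then
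$$D=2\int_0^T\sum_{i\in\mathcal I(t)}|t-a_i\wedge T|\,dt .$$
If $Y(t)=k\ge0$, then $\mathcal I(t)$ indexes the last $k$ arrivals up to $t$. If $Y(t)=-k$, it indexes the first $k$ arrivals after $t$. Dropping the truncation at $T$ can only increase the sum, and it changes nothing when $Y(T)=0$.

Extend the Poisson process to the whole line. Let $E_i^\pm/\lambda$ be the distance from $t$ to the $i$-th point on either side, so that $E_i^\pm$ is a sum of $i$ independent unit exponentials. Put
$$R_t=\sup_{i,\pm}\big(|E_i^\pm-i|-\delta i/4\big)_+ .$$
Chernoff bounds, summed over $i$, give $\mathbb ER_t^2\le C_\delta$. For every $k\ge0$ and either sign,
$$\Big|2\sum_{i\le k}E_i^\pm-k^2\Big|\le k+\frac\delta4k(k+1)+2kR_t\le\frac\delta2k^2+\frac4\delta(1+R_t)^2 .$$
Take $k=|Y(t)|$, divide by $\lambda$, integrate, and take expectations. Both claims follow, since $(1-\delta/2)^{-1}\le1+\delta$. ∎

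### B. Proof of Lemma 5

We use two classical results.

- *Skorokhod embedding* (Billingsley, 1995, Theorem 37.6). A standard Brownian motion $\beta$ has a nonrandomized stopping time $\rho$ such that $\beta(\rho)+1$ is Poisson with mean one, $\mathbb E\rho=1$ and $\mathbb E\rho^2<\infty$.
- *Kingman's bound* (Kingman, 1962). Let $L_k=(L_{k-1}+\chi_k)_+$ start from zero, where the $\chi_k$ are i.i.d. with mean $-\delta$. Then $\mathbb EL_k\le\operatorname{Var}(\chi_1)/(2\delta)$.

Take independent copies $(\beta_k,\rho_k)$, coupled with $N$ so that
$$N(k)-N(k-1)-1=\beta_k(\rho_k).$$
Such a coupling is obtained by sampling $\beta_k$, at time $k$, from its conditional law given this increment.

It suffices to prove the estimates at integer times. Passing to a general $t$ adds increments of the compensated Poisson process and of Brownian motion, whose second moments are at most $2$.

*(a)* Put $t_0=0$ and
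$$t_k=\min\{t_{k-1}+\rho_k,\ (1-\delta)k\}.$$
Form $B^-$ by concatenating the paths $\beta_k$, each stopped at time $t_k-t_{k-1}$. By the strong Markov property, $B^-$ is a Brownian motion and each $t_k$ is a stopping time for it.

Given the stopped paths, the unused part of each $\beta_k$ is a fresh Brownian motion. Optional stopping therefore gives
$$\mathbb E[N(k)-k\mid B^-]=B^-(t_k).$$
The lag $L_k=(1-\delta)k-t_k$ satisfies $L_k=(L_{k-1}+1-\delta-\rho_k)_+$. Hence
$$\mathbb E\big(B^-((1-\delta)k)-B^-(t_k)\big)^2=\mathbb EL_k\le C_\delta .$$

*(b)* Put $f_0=0$ and
$$b_k=\max\{f_{k-1},\ (1+\delta)k\},\qquad f_k=b_k+\rho_k.$$
Let $B^+$ follow the increments of $\beta_k$ on $[b_k,f_k]$, and those of independent Brownian motions on the gaps $[f_{k-1},b_k]$. Again $B^+$ is a Brownian motion, and each $f_k$ is a stopping time for it.

Up to time $(1+\delta)t$, the construction uses only the paths $\beta_k$ with $k\le t$. This proves the measurability claim.

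Given $N$ and all the $\beta_k$, the increments over the gaps have mean zero. Thus
$$\mathbb E[B^+(f_k)\mid N]=N(k)-k.$$
The lag $L_k=b_k-(1+\delta)k$ satisfies $L_1=0$ and $L_{k+1}=(L_k+\rho_k-1-\delta)_+$. Hence
$$\mathbb E\big(B^+(f_k)-B^+((1+\delta)k)\big)^2=\mathbb EL_k+1\le C_\delta ,$$
and the conditional Jensen inequality completes the proof. ∎

### C. Proof of Lemma 6

We use Theorem 1 of Kulkarni, Reis and Rothvoss (2024). It provides a randomized online algorithm that, for any fixed sequence of vectors $v_i$ of Euclidean norm at most one, chooses signs $\epsilon_i$ such that
$$\mathbb E\exp\Big(\Big\langle\theta,\sum_{i\le t}\epsilon_iv_i\Big\rangle^2\Big/100\Big)\le2$$
for every $t$ and every unit vector $\theta$. In particular, each coordinate of each signed prefix sum has $L^2$ norm at most $10$. We combine this with rounding by binary digits, as in Lovász, Spencer and Vesztergombi (1986).

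Normalize $c$ so that $\max_m|c_m|\le1$. To each kind of match attach the vector
$$v_m=\tfrac13(A_{1m},\dots,A_{nm},c_m),$$
which has norm at most one.

Choose $L$ with $2^L\ge J|\mathcal M|$, and process the numbers $(Z_j-Z_{j-1})_m$ as they arrive. First round each one down to a multiple of $2^{-L}$. Then, for $\ell=L,\dots,1$, check whether its current value is an odd multiple of $2^{-\ell}$. If so, pass $v_m$ to the $\ell$-th of $L$ independent copies of the algorithm, and add $2^{-\ell}$ times the sign returned. The value stays nonnegative and ends as an integer, which we take as $(\hat Z_j-\hat Z_{j-1})_m$.

Given the randomness of the copies with index above $\ell$, copy $\ell$ receives a fixed sequence. By Minkowski's inequality, each coordinate of $\sum_m(\hat Z_j-Z_j)_mv_m$ therefore has $L^2$ norm at most
$$1+10\sum_{\ell\ge1}2^{-\ell}=11.$$
Multiplying by $3$ proves the lemma. For groups of up to $r$ agents, replace $3$ by $r+1$. ∎
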